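\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\price}{price}
\DeclareMathOperator{\tails}{tails}
\DeclareMathOperator{\heads}{heads}

\title{Deterministic Approximation of Two-Terminal Reliability\\ in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The two-terminal reliability of a network is the probability that a vertex $s$
  can reach a vertex $t$ when the edges fail independently.  It is \#P-hard to
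  compute.  Feng, Fu, and Guo~\cite{FFG26} recently showed how to approximate it
  in randomized polynomial time, but the known deterministic algorithms for
  general networks take exponential time, even if only an approximation is
  wanted.

  We give the first deterministic approximation scheme that runs in
  subexponential time.  For a network with $n$ vertices, $m$ edges, and arbitrary
  edge probabilities, it achieves \emph{relative} error $\eps$ in time
  $(n/\eps)^{O(\min\{\sqrt m,\,n^{2/3}\})}$ if the network is undirected and
  $(n/\eps)^{O((mn)^{1/3})}$ if it is directed, up to a factor polynomial in the
  input length.  When the edge probabilities are bounded away from zero, as in
  the problem of counting the subgraphs that connect $s$ to $t$, the time is
  $\exp(\tilde O(\sqrt n))$ for undirected and $\exp(\tilde O(n^{2/3}))$ for
  directed networks of any density.

  The algorithm splits the edges into blocks, compresses the random state of each
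  block to a coreset of polynomial size, and sums over the product of the
  coresets.  We show that no small coreset has small relative error for every
  state of the rest of the network.  However, a much weaker guarantee suffices
  when the blocks follow the order of decreasing probability of being reached
  from $s$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Graphs whose edges are present at random serve as models of communication
networks, power grids, porous materials, and the spread of epidemics and
information.  The most basic quantity in all these settings is the probability
that one given vertex can reach another.

A \emph{network} is a directed or undirected graph $G=(V,E)$ with $n$ vertices,
$m$ edges, and a rational number $p_e\in(0,1]$ for each edge $e$.  Edge $e$ is
\emph{open} with probability $p_e$, independently of the other edges.  Given
terminals $s$ and $t$, the \emph{two-terminal reliability} $R$ is the probability
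that there is a path of open edges from $s$ to $t$.  If $p_e=1/2$ for all $e$,
then $2^mR$ is the number of spanning subgraphs in which $s$ reaches $t$.
Computing this number is one of Valiant's original \#P-complete
problems~\cite{Val79}.  One therefore asks for an \emph{$\eps$-approximation},
that is, a number in $[1\pm\eps]R$.  Since $R$ can be exponentially small, this is
much more demanding than an additive estimate.

The existence of a fully polynomial \emph{randomized} approximation scheme (FPRAS)
was asked by Kannan~\cite{Kan94} and established in 2026 by Feng, Fu, and
Guo~\cite{FFG26}.  We consider \emph{deterministic} algorithms.  Here the best
general method has been to compute $R$ exactly, which takes $2^{O(n)}$
time~\cite{Buz80,PB84}.  To our knowledge, it was open whether a deterministic
algorithm can even approximate $R$ within a factor of $2$ in time $2^{o(n)}$, and
this already for undirected cubic graphs with all $p_e=1/2$.  We show that it can.
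Throughout, $L$ denotes the length of the input in bits.

\begin{theorem}
  \label{thm:main}
  There is a deterministic algorithm that, given a network, two terminals, and
  $\eps\in(0,1]$, computes an $\eps$-approximation of the two-terminal reliability
  in time $(n/\eps)^{O(\omega)}\poly(L)$, where
  \[
    \omega=\begin{cases}
      \min\{\sqrt m,\ n^{2/3}\} & \text{if the network is undirected,}\\
      (mn)^{1/3} & \text{if the network is directed.}
    \end{cases}
  \]
\end{theorem}

The exponent does not depend on $R$ or on the edge probabilities.  If the
probabilities are not too small, we can also remove its dependence on $m$.

\begin{theorem}
  \label{thm:dense}
  Fix $p_0>0$.  For networks with $p_e\ge p_0$ for all $e$, an
  $\eps$-approximation can be computed deterministically in time
  $\exp(O(\sqrt n\log^{3/2}(n/\eps)))\poly(L)$ in the undirected case and
  $\exp(O(n^{2/3}\log^{2}(n/\eps)))\poly(L)$ in the directed case.
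\end{theorem}

In particular, Valiant's counting problem can be approximated deterministically in
time $\exp(\tilde O(\sqrt n))$ on \emph{every} undirected graph.\footnote{The
  $\tilde O$ notation hides powers of $\log(n/\eps)$.}  Up to logarithmic factors
in the exponent, this is the time that exact dynamic programming over separators
takes on planar graphs.

Our results do not fully derandomize the FPRAS: the existence of a deterministic
polynomial-time scheme remains open.  Also, for directed networks that are both
dense and have very small edge probabilities, our bound is subexponential in $m$
but not in $n$.  For fixed $\eps$, the directed bound of Theorem~\ref{thm:main} is
$2^{o(n)}\poly(L)$ when $m=o(n^2/\log^3 n)$.

\paragraph{Our technique}
We partition the edges into $O(\omega)$ \emph{blocks}.  For each block we replace
the distribution of its open edges by a \emph{coreset}, which is a distribution on
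only polynomially many edge sets.  The product of the coresets has
$(n/\eps)^{O(\omega)}$ points, and we test $s$--$t$ reachability at each of them.

Fix the states of all edges outside a block, and call this a \emph{context}.  A
context affects the block only through the connections that it provides between
the endpoints of the block's edges.  If the block has few endpoints, then there
are few such connection patterns, and we can list them all.  We then build one
coreset that works for all of them by merge-and-reduce: we bring in the edges of
the block one at a time, and after each edge we shrink the list of partial states
back to its former size.

The difficulty is relative error.  It would be enough for each coreset to have
small relative error in every context, but such coresets can require exponential
size (Theorem~\ref{thm:lb} in Section~\ref{sec:lower}).  The bad contexts are those
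that need many separate contributions from the block.  So we settle for less.  We
single out polynomially many simple events of the block, called \emph{anchors}.  If
a context can be completed to an $s$--$t$ connection only when one of a certain set
of anchors occurs, then the error in that context is small compared with the total
probability of those anchors.

It remains to choose the blocks so that these errors average out to a small
fraction of $R$.  Let $r(v)$ be the probability that $s$ reaches $v$.  We sort the
vertices by decreasing $r(v)$ and form the blocks from consecutive groups of
vertices.  A path may still enter and leave a block any number of times.  But we
show that, for any one block, the path contains at most seven edge-disjoint pieces
that together span the whole order and that demand only a single anchor from the
block.  By Harris's inequality, a piece from $u$ to $v$ is open with probability at
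most $r(v)/r(u)$, and the product of these ratios telescopes to about $r(t)=R$.
The order is not known in advance.  A crude version of it is enough, and we build
one a vertex at a time by running the same algorithm on the vertices already
ordered.

\paragraph{Comparison to prior work}
The FPRAS of Feng, Fu, and Guo~\cite{FFG26} runs in time $\tilde O(nm\eps^{-2})$ on
directed and $\tilde O(m+n^2\eps^{-2})$ on undirected networks.  We share two
ingredients with it: treating the vertices in roughly decreasing order of $r(v)$,
and Harris's inequality.  Their algorithm restarts random searches from stored
samples and is analyzed by martingales.  It uses fresh randomness in every search,
so trying all its random choices takes exponential time.  They also contract highly
connected subgraphs, as in the work of Bencz\'ur and Karger~\cite{BK15}, and we use
the same step for the undirected part of Theorem~\ref{thm:dense}.

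Counting the functions that contexts induce on a block goes back to
Nechiporuk~\cite{Nec66}.  Impagliazzo, Meka, and Zuckerman~\cite{IMZ19} used the
scarcity of such restricted functions to save randomness block by block.  They
obtained pseudorandom generators with seed length $S^{1/2+o(1)}$ for branching
programs of size $S$, and our exponent $\sqrt m$ comes from the same trade-off.
Such generators have inverse-polynomial \emph{additive} error, which gives no
information when $R$ is exponentially small.  Our main contribution is the passage
to relative error at essentially no cost in the exponent.

The coreset construction combines three known tools: merge-and-reduce
\cite{BS80,Mat95,HM04}, sensitivity sampling~\cite{LS10}, and derandomized
rounding~\cite{Rag88}.

\subsection{Further related work}
Two-terminal reliability stays \#P-hard on acyclic networks~\cite{PB83}, for which
an FPRAS was known before the general case was solved~\cite{ACJR21,FG24}.  Chen and
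Liu~\cite{CL26} gave another FPRAS for general networks, based on counting common
bases of two matroids.  The exact value can be computed efficiently when the
treewidth is bounded~\cite{GM20}.  For the all-terminal version of the problem,
Karger~\cite{Kar99} gave an FPRAS for the probability of disconnection, and Guo and
Jerrum~\cite{GJ19} gave one for the probability of connection.  Repeated
compression of lists of partial assignments has also been used to approximate total
variation distances~\cite{FLL24,BCFM26}.

\section{Preliminaries}
\label{sec:prelim}
We delete loops and all vertices that $s$ cannot reach in $G$.  We also replace
each class of parallel edges by a single edge that is open when at least one of
them is.  If $s=t$, or if $t$ gets deleted, the answer is immediate.  So we assume
that $G$ is simple, that $s\ne t$, and that $s$ can reach every vertex.  Then
$n\ge2$ and $n-1\le m\le n^2$.

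A \emph{configuration} of $B\subseteq E$ is a subset $x\subseteq B$, namely the set
of open edges.  Let $\mu_B$ be the product distribution on configurations of $B$
given by the numbers $p_e$, and let $\mu:=\mu_E$.  We identify an event with its
indicator function, and write $C(h)$ for the expectation of a function $h$ under a
distribution $C$.  The event that there is an open path from $a$ to $c$, possibly of
length zero, is denoted by $a\to c$.  Let $r(v):=\mu(s\to v)$, so that $r(s)=1$,
$r(t)=R$, and $r(v)>0$ for all $v$.

\paragraph{The computational model}
Running times count bit operations, and all arithmetic on rational numbers is
exact.  By decreasing $\eps$ slightly, we assume that $1/\eps$ is an integer.

\medskip
We need two basic lemmas.  Harris's inequality~\cite{Har60} says that
$\mu(A\cap A')\ge\mu(A)\mu(A')$ for any events $A$ and $A'$ that are preserved when
more edges are opened.

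\begin{lemma}
  \label{lem:harris}
  For all vertices $a$ and $c$, we have $\mu(a\to c)\le r(c)/r(a)$.
\end{lemma}
\begin{proof}
  By Harris's inequality,
  $r(c)\ge\mu(s\to a\text{ and }a\to c)\ge r(a)\,\mu(a\to c)$.
\end{proof}

The second lemma is the reduce step of our coreset construction.  It is a version
of Raghavan's derandomized rounding~\cite{Rag88}.

\begin{lemma}
  \label{lem:round}
  Let $\delta\in(0,1/2]$ be rational, let $\cH$ be a nonempty finite set, and let
  $N\ge\delta^{-2}\ln(2|\cH|)$.  Let $Y_1,\dots,Y_N$ be random variables, each
  taking at most two values, with given rational probabilities.  For each
  $h\in\cH$, let $g_h$ be a nonnegative rational function on these values, given as
  a table, and let $M_h$ be its maximum.  In deterministic polynomial time, we can
  choose a value $y_j$ of each $Y_j$ such that
  \[
    \Bigl|\frac1N\sum_{j=1}^N\bigl(g_h(y_j)-\EE\,g_h(Y_j)\bigr)\Bigr|\le2\delta M_h
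    \qquad\text{for all }h\in\cH\,.
  \]
\end{lemma}
\begin{proof}[Proof idea]
  Choose the values one by one so that a product potential never increases.  The
  details are in Appendix~\ref{app:round}.
\end{proof}

\section{A Product of Coresets}
\label{sec:alg}
Section~\ref{sec:block} constructs a coreset for a single block.
Section~\ref{sec:error} bounds the error of a product of coresets, given a suitable
order of the vertices.  Section~\ref{sec:order} computes such an order and proves
Theorem~\ref{thm:main}, and Section~\ref{sec:dense} proves Theorem~\ref{thm:dense}.

\subsection{The Coreset of a Block}
\label{sec:block}
A \emph{block} is a nonempty set $B\subseteq E$.  Let $V(B)$ be the set of endpoints
of its edges.  A \emph{context function} of $B$ is a function on configurations
$x\subseteq B$ of the form
\[
  h(x)=\mathbf 1[\,a\text{ reaches }c\text{ using the edges of }K\cup x\,]\,,
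\]
where $a,c\in V$ and $K\subseteq E\setminus B$.  The \emph{anchors} of $B$ are the
nonempty events in the following list.
\begin{itemize}
  \item For $u,u'\in V(B)$, the event that $u$ reaches $u'$ using the edges of $x$.
  \item For $e,e'\in B$, possibly equal, the event that $e\in x$ and $e'\in x$.
\end{itemize}
The number $\Lambda$ of anchors, counted with repetitions, is at most
$n^2+m^2\le2n^4$.  Taking $u=u'$ shows that the sure event is an anchor.  Every
anchor has positive probability, because it contains the configuration $x=B$.

For a $\{0,1\}$-valued function $h$ on configurations of $B$, define
\[
  \price(h):=\min\Bigl\{\sum_{A\in J}\mu_B(A)\ :\ J\text{ is a set of anchors and }
  h\le\sum_{A\in J}A\text{ pointwise}\Bigr\}\,.
\]
Note that $\mu_B(h)\le\price(h)\le1$, and that $\price(A)=\mu_B(A)$ for an anchor
$A$.  The algorithm never computes prices.  For $\eta\in(0,1]$, an
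\emph{$\eta$-coreset} of $B$ is a probability distribution $C$ on configurations of
$B$ such that
\begin{equation}
  \label{eq:coreset}
  |C(h)-\mu_B(h)|\le\eta\cdot\price(h)
\end{equation}
whenever $h$ is a context function or an anchor.  In particular,
$C(A)\le2\mu_B(A)$ for every anchor $A$.  The \emph{size} of $C$ is the size of its
support.

Number the edges of $B$ as $e_1,\dots,e_b$.  A \emph{prefix} is a string
$\xi\in\{0,1\}^k$, with $0\le k\le b$, that specifies the states of $e_1,\dots,e_k$
and has positive probability.  Let $h[\xi]$ be the expectation of $h$ under $\mu_B$
conditioned on $\xi$.  We first achieve~\eqref{eq:coreset} for any explicit list of
functions.

\begin{lemma}
  \label{lem:mr}
  Let $\cH$ be a list of $\{0,1\}$-valued functions on configurations of $B$ that
  includes all anchors, and let $1/\eta$ be a positive integer.  Suppose that every
  value $h[\xi]$ with $h\in\cH$ can be computed in time $Q$.  Then in time
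  $\poly(|\cH|,Q,L,1/\eta)$ we can compute a distribution $C$ of size at most
  $\poly(n/\eta)\log(2|\cH|)$ that satisfies~\eqref{eq:coreset} for all $h\in\cH$.
\end{lemma}
\begin{proof}
  For a prefix $\xi$ and $h\in\cH$, let
  \[
    \phi(\xi):=\frac1\Lambda\sum_{\text{anchors }A}\frac{A[\xi]}{\mu_B(A)}
    \qquad\text{and}\qquad
    g_h(\xi):=\frac{h[\xi]}{\phi(\xi)}\,.
  \]
  We have $\phi(\xi)\ge1/\Lambda$, because the sure event is an anchor.  On the empty
  prefix, $\phi$ equals $1$ and $g_h$ equals $\mu_B(h)$.  Every anchor satisfies
  $A[\xi]\le\Lambda\phi(\xi)\mu_B(A)$.  Summing this over a set $J$ that attains the
  price of $h$ gives
  \begin{equation}
    \label{eq:gbound}
    0\le g_h(\xi)\le\Lambda\cdot\price(h)\,.
  \end{equation}

  For a prefix $\xi$ of length $k<b$, put $p:=p_{e_{k+1}}$ and define a random
  extension $Y(\xi)$.  It equals $\xi1$ with probability $p\,\phi(\xi1)/\phi(\xi)$
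  and $\xi0$ with probability $(1-p)\phi(\xi0)/\phi(\xi)$; if $p=1$, only $\xi1$
  occurs.  Every function $f$ satisfies $f[\xi]=p\,f[\xi1]+(1-p)f[\xi0]$.  Applying
  this to the anchors shows that the two probabilities sum to $1$.  Applying it to
  $h$ shows that
  \begin{equation}
    \label{eq:mart}
    \EE\,g_h(Y(\xi))=g_h(\xi)\,.
  \end{equation}

  Set $\delta:=\eta/(8b\Lambda)$ and $N:=\delta^{-2}\lceil\log_2(2|\cH|)\rceil$.  We
  keep a list of $N$ prefixes $\xi_1,\dots,\xi_N$, all empty at first, and perform
  $b$ rounds.  In each round we extend every prefix by the next edge in both ways
  (\emph{merge}).  We then apply Lemma~\ref{lem:round} to the variables $Y(\xi_j)$
  and keep one extension of each prefix (\emph{reduce}).  By~\eqref{eq:gbound}
  and~\eqref{eq:mart}, a round changes the average of $g_h$ over the list by at most
  $2\delta\Lambda\price(h)$.

  At the end the list consists of full configurations $x_1,\dots,x_N$.  Give $x_j$
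  the weight $w_j:=1/(N\phi(x_j))$.  Then $\sum_jw_jh(x_j)$ is the average of $g_h$
  over the list, and hence
  \[
    \Bigl|\sum_jw_jh(x_j)-\mu_B(h)\Bigr|\le2b\delta\Lambda\price(h)
    =\frac\eta4\price(h)\,.
  \]
  For the sure event, this says that $W:=\sum_jw_j$ lies in $[1\pm\eta/4]$.  Let $C$
  put mass $w_j/W$ on $x_j$ for each $j$.  Using $\mu_B(h)\le\price(h)$, we get
  \[
    |C(h)-\mu_B(h)|\le\frac{(\eta/4)\price(h)+|W-1|\,\mu_B(h)}{W}
    \le\eta\price(h)\,.
  \]

  Only prefixes, and no weights, pass from one round to the next.  Each value of
  $\phi$ or $g_h$ is computed directly from the numbers $p_e$ and has $\poly(L)$
  bits.  The time bound follows.
\end{proof}

In a directed network, let $\tails(B)$ and $\heads(B)$ be the sets of tails and
heads of the edges of $B$.  Define
\[
  D(B):=\begin{cases}
    (|V(B)|+2)\log_2(|V(B)|+2) & \text{if $G$ is undirected,}\\
    (|\tails(B)|+1)(|\heads(B)|+1) & \text{if $G$ is directed.}
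  \end{cases}
\]

\begin{lemma}
  \label{lem:coreset}
  An $\eta$-coreset of $B$ of size $\poly(n/\eta)$ can be computed in time
  $2^{O(D(B))}\poly(L,1/\eta)$.
\end{lemma}
\begin{proof}
  We list at most $2^{D(B)}$ functions that include all context functions, add the
  anchors, and apply Lemma~\ref{lem:mr}.  Since $D(B)\le(n+2)^2$, the size bound
  follows.  Let $\sigma$ and $\tau$ be new symbols, which stand for $a$ and $c$.

  Suppose that $G$ is undirected.  For each partition $\Pi$ of
  $V(B)\cup\{\sigma,\tau\}$, let $h_\Pi(x)=1$ if the edges of $x$ connect $\sigma$ to
  $\tau$ after each class of $\Pi$ has been identified to a single vertex.  The
  context function of $(a,c,K)$ equals $h_\Pi$, where $\Pi$ is induced by the
  components of $(V,K)$.  The functions $h_\Pi$ and the anchors of the first kind
  depend only on the partition of $V(B)$ into the components of $x$.  There are at
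  most $2^{D(B)}$ such partitions, and we compute their distribution conditioned on
  $\xi$ by adding the remaining edges one at a time.  For an anchor $A$ of the
  second kind, $A[\xi]$ is a product of at most two known factors.

  Suppose that $G$ is directed.  For each relation
  $\rho\subseteq(\heads(B)\cup\{\sigma\})\times(\tails(B)\cup\{\tau\})$, let
  $h_\rho(x)=1$ if there is a walk from $\sigma$ to $\tau$ that alternates between
  pairs of $\rho$ and edges of $x$, beginning and ending with a pair of $\rho$.  The
  context function of $(a,c,K)$ equals $h_\rho$, where $\rho$ is given by
  reachability in $(V,K)$.  Since $G$ is simple, $|B|\le D(B)$.  So every value
  $h[\xi]$ can be computed by going through all configurations of $B$.
\end{proof}

\subsection{The Error of the Product}
\label{sec:error}
For $\kappa\ge1$, a linear order $\prec$ on $V$ is \emph{$\kappa$-monotone} if
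$r(v)\le\kappa\,r(u)$ whenever $u\preceq v$.  In this section we are given such an
order in which $t$ is last.

Cut $V\setminus\{t\}$ into consecutive \emph{groups} $U_1\prec\dots\prec U_q$, and
put $U_{q+1}:=\{t\}$.  The \emph{base} of a directed edge is its tail, and the base
of an undirected edge is its earlier endpoint.  The other endpoint is the
\emph{tip}.  For $i\le q$, \emph{row} $i$ consists of the edges whose base is in
$U_i$.  The edges with both ends in $U_i$ form the \emph{inner block} of the row.
The other edges of the row are divided in any way into \emph{outer blocks}.  We omit
empty blocks and call the result a \emph{layered partition}.  The only edges outside
all blocks are the directed edges that leave $t$, and no event $a\to t$ depends on
them.

\begin{lemma}
  \label{lem:error}
  Let $B_1,\dots,B_T$ be the blocks of a layered partition for a $\kappa$-monotone
  order with $t$ last.  Let $\eps\in(0,1]$ and
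  \[
    \eta\le\frac{\eps}{32\,T\,n^{14}\kappa^7}\,,
  \]
  and let $C_\ell$ be an $\eta$-coreset of $B_\ell$.  Then the probability of
  $s\to t$ under $C_1\times\dots\times C_T$ lies in $[1\pm\eps]R$.
\end{lemma}

The proof rests on a combinatorial fact about paths.  Let $V$ be divided into
consecutive \emph{parts} $V_1\prec V_2\prec\dots\prec V_d$, some of which may be
empty.  A \emph{hop} is an ordered pair $(u,u')$ of vertices of one of two kinds.
\begin{itemize}
  \item In a \emph{$V_j$-hop}, both $u$ and $u'$ lie in $V_j$.  It is
  \emph{realized} by an edge set if that set contains a path from $u$ to $u'$ with
  all its vertices in $V_j$.  We also call it a \emph{part hop}.
  \item In an \emph{edge hop}, $G$ has an edge from $u$ to $u'$, and $u'$ lies in a
  later part than $u$.  We say that the hop \emph{enters} the part of $u'$.  It is
  realized by an edge set if that set contains the edge.
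\end{itemize}
A \emph{chain} from $a$ to $c$ is a sequence of distinct hops
$(a_1,c_1),\dots,(a_k,c_k)$ with the following properties.
\begin{enumerate}
  \item We have $a_1\preceq a$, $a_{j+1}\preceq c_j$ for all $j<k$, and
  $c\preceq c_k$.
  \item The last hop is a part hop.
  \item For each $j$, there is at most one $V_j$-hop, and at most two edge hops
  enter $V_j$.
\end{enumerate}
So a chain may move backward in the order for free, while all forward movement is
made by hops.

\begin{lemma}
  \label{lem:chain}
  Every simple path $\pi$ from $a$ to $c$ realizes all hops of some chain from $a$
  to $c$, and the vertices of these hops lie on $\pi$.
\end{lemma}
\begin{proof}
  We use induction on the largest $j$ such that $\pi$ meets $V_j$.  If
  $c\notin V_j$, we cut $\pi$ off at its first vertex in $V_j$.  That vertex comes
  after $c$ in the order, so a chain to it is also a chain to $c$.  Hence we may
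  assume that $c\in V_j$.

  If $\pi$ lies inside $V_j$, the single hop $(a,c)$ is a chain.  Otherwise, let
  $(v,y)$ be the last edge of $\pi$ that enters $V_j$.  The rest of $\pi$ realizes
  the $V_j$-hop $(y,c)$.  If $a\in V_j$, then $v\prec a$, so $(v,y),(y,c)$ is a
  chain.

  If $a\notin V_j$, let $(u,z)$ be the first edge of $\pi$ that enters $V_j$.  The
  portion of $\pi$ from $a$ to $u$ meets only earlier parts, so by induction it
  gives a chain from $a$ to $u$ within those parts.  We append $(u,z)$, then $(v,y)$
  if it is a different edge, and then $(y,c)$.  Property~1 holds because $v\prec z$.
  We have added one $V_j$-hop and at most two edge hops, both entering $V_j$, so the
  other two properties hold as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
  Number the blocks by decreasing row, in any order within a row.  Let $\nu_\ell$ be
  the distribution in which $B_1,\dots,B_\ell$ are drawn from $C_1,\dots,C_\ell$ and
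  all other edges are drawn from $\mu$, everything independently.  So $\nu_0=\mu$.
  We prove by induction on $\ell$ that for every vertex $a$,
  \begin{equation}
    \label{eq:ind}
    |\nu_\ell(a\to t)-\mu(a\to t)|\le\frac{\ell\eps}{T}\cdot\frac{r(t)}{r(a)}\,.
  \end{equation}
  The case $\ell=T$, $a=s$ is the lemma, and the case $\ell=0$ is trivial.  Let
  $\ell\ge1$.  By the induction hypothesis and Lemma~\ref{lem:harris},
  \begin{equation}
    \label{eq:twice}
    \nu_{\ell-1}(y\to t)\le2\,r(t)/r(y)\qquad\text{for every vertex }y\,.
  \end{equation}

  Fix $a$, and let $B:=B_\ell$ lie in row $i$.  We consider chains from $a$ to $t$
  with respect to the three parts
  \[
    P:=U_1\cup\dots\cup U_{i-1}\,,\qquad U:=U_i\,,\qquad
    F:=U_{i+1}\cup\dots\cup U_{q+1}\,.
  \]
  No edge hop enters $P$, so a chain has at most seven hops.  The kind of a hop is
  determined by its two vertices, so there are at most
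  $\sum_{k\le7}n^{2k}\le2n^{14}$ chains.  For a chain $\gamma$, let $E_\gamma$ be the
  event that the open edges realize all its hops, and discard $\gamma$ if this event
  is empty.  By Lemma~\ref{lem:chain}, the event $a\to t$ is contained in the union
  of the events $E_\gamma$.

  \paragraph{The probability of a chain}
  Let $\gamma$ consist of the hops $(a_1,c_1),\dots,(a_k,c_k)$.  Distinct hops depend
  on disjoint sets of edges.  By Lemma~\ref{lem:harris}, the hop $(a_j,c_j)$ is
  realized under $\mu$ with probability at most $r(c_j)/r(a_j)$.  To pass from $\mu$
  to $\nu_{\ell-1}$, we sort the hops into three classes.
  \begin{itemize}
    \item The $P$-hop and the edge hops that start in $P$ depend on rows before $i$.
    No block of those rows has been replaced, so these hops are independent and have
    the same probabilities as under $\mu$.
    \item The $U$-hop depends on the inner block of row $i$.  The edge hops that start
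    in $U$ enter $F$, so there are at most two of them, and they lie in outer blocks
    of row $i$.  Thus at most three blocks of row $i$ are involved, and what $\gamma$
    requires of each of them is an anchor.  Whether or not such a block has been
    replaced, the anchor has at most twice its probability under $\mu$.
    \item Since $t$ is last in the order, the last hop is an $F$-hop $(y,t)$.  It
    depends on rows after $i$, and its probability is at most $2\,r(t)/r(y)$
    by~\eqref{eq:twice}.
  \end{itemize}
  Different blocks are independent under $\nu_{\ell-1}$.  Therefore
  \begin{equation}
    \label{eq:chainprob}
    \nu_{\ell-1}(E_\gamma)\le16\prod_{j=1}^k\frac{r(c_j)}{r(a_j)}
    =16\,\frac{r(t)}{r(a_1)}\prod_{j=1}^{k-1}\frac{r(c_j)}{r(a_{j+1})}
    \le16\,\kappa^7\,\frac{r(t)}{r(a)}\,,
  \end{equation}
  where the last step uses $a_{j+1}\preceq c_j$, $a_1\preceq a$, and
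  $\kappa$-monotonicity.

  \paragraph{Replacing the block}
  The same classification shows that $E_\gamma=A_\gamma\cap O_\gamma$, where
  $A_\gamma$ is an anchor of $B$, possibly the sure event, and $O_\gamma$ depends only
  on $E\setminus B$.  The distributions $\nu_{\ell-1}$ and $\nu_\ell$ have the same
  marginal $\lambda$ on $E\setminus B$, and on $B$ they are $\mu_B$ and $C_\ell$,
  respectively.  In particular,
  $\nu_{\ell-1}(E_\gamma)=\lambda(O_\gamma)\mu_B(A_\gamma)$.

  For $K\subseteq E\setminus B$, let $h_K$ be the context function of $(a,t,K)$.  If
  $h_K(x)=1$, then $K\cup x$ lies in some $E_\gamma$.  So the anchors $A_\gamma$ with
  $K\in O_\gamma$ cover $h_K$, and
  \[
    \price(h_K)\le\sum_{\gamma\,:\,K\in O_\gamma}\mu_B(A_\gamma)\,.
  \]
  Using~\eqref{eq:coreset} and then~\eqref{eq:chainprob}, we obtain
  \begin{align*}
    |\nu_\ell(a\to t)-\nu_{\ell-1}(a\to t)|
    &\le\EE_{K\sim\lambda}\,|C_\ell(h_K)-\mu_B(h_K)|
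      \le\eta\sum_\gamma\lambda(O_\gamma)\mu_B(A_\gamma)\\
    &\le\eta\cdot2n^{14}\cdot16\kappa^7\,\frac{r(t)}{r(a)}
      \le\frac\eps T\cdot\frac{r(t)}{r(a)}\,.
  \end{align*}
  Adding this to the induction hypothesis gives~\eqref{eq:ind}.
\end{proof}

We now choose the blocks so as to balance the time for building the coresets against
the size of their product.

\begin{lemma}
  \label{lem:given}
  Given an integer $\kappa$ and a $\kappa$-monotone order with $t$ last, an
  $\eps$-approximation of $R$ can be computed deterministically in time
  $(n\kappa/\eps)^{O(\omega)}\poly(L)$.
\end{lemma}
\begin{proof}
  Let $\alpha$ and $\beta$ be positive integers, to be fixed below.  We use groups of
  $\alpha$ vertices, except that $U_q$ may be smaller, so $q\le n/\alpha+1$.  In row
  $i$, we list the $d_i$ distinct tips that lie outside $U_i$ and cut the list into
  chunks of $\beta$ tips, the last possibly smaller.  The edges of the row that lead
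  to one chunk form an outer block.  Every block has at most $\alpha$ bases and at
  most $\max\{\alpha,\beta\}$ tips.  Since $\sum_id_i\le\min\{m,qn\}$, the number of
  blocks is
  \[
    T\le2q+\frac{\min\{m,qn\}}{\beta}\,.
  \]

  If $G$ is undirected, take $\alpha=\beta=\lceil\omega\rceil$.  Then
  $D(B)=O(\omega\log n)$ for every block.  If $\omega=\sqrt m$, then $q=O(\sqrt m)$
  because $n\le m+1$, and $m/\beta\le\sqrt m$.  If $\omega=n^{2/3}$, then
  $q=O(n^{1/3})$ and $qn/\beta=O(n^{2/3})$.  In both cases $T=O(\omega)$.

  If $G$ is directed, take $\alpha=\lceil(n^2/m)^{1/3}\rceil$ and
  $\beta=\lceil(m^2/n)^{1/3}\rceil$.  Since $n/2\le m\le n^2$, the rounding changes
  these values only by constant factors, and $\alpha=O(\beta)$.  Hence
  $D(B)=O(\alpha\beta)=O(\omega)$ and $T=O(n/\alpha+m/\beta)=O(\omega)$.

  Let $\eta:=\eps/(32\,T\,n^{14}\kappa^7)$, and compute an $\eta$-coreset of every
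  block by Lemma~\ref{lem:coreset}.  Each has size $\poly(n\kappa/\eps)$, so their
  product has $(n\kappa/\eps)^{O(\omega)}$ points.  We go through these points and add
  up the masses of those in which $s$ reaches $t$.  The masses have a common
  denominator with $\poly(L,\kappa/\eps)$ bits, so this fits in the time bound.  By
  Lemma~\ref{lem:error}, the sum is an $\eps$-approximation.
\end{proof}

\subsection{Finding the Order}
\label{sec:order}
We build the order greedily, in the manner of Dijkstra's algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $v_1:=s$.  Suppose that $v_1,\dots,v_k$ have been chosen, with $k<n$, and put
  $S_k:=\{v_1,\dots,v_k\}$.  A \emph{candidate} is a vertex $y\notin S_k$ such that
  some edge leads from $S_k$ to $y$.  There is at least one candidate.  For each
  candidate $y$, let $G_{k,y}$ be the subnetwork induced by $S_k\cup\{y\}$, and let
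  $r_k(y)$ be the probability that $s$ reaches $y$ in $G_{k,y}$.  We compute a
  $(1/3)$-approximation of $r_k(y)$ by applying Lemma~\ref{lem:given} to $G_{k,y}$,
  with target $y$, order $v_1,\dots,v_k,y$, and $\kappa=2n$.  We let $v_{k+1}$ be a
  candidate with the largest estimate.

  We show by induction on $k$ that these calls are valid and that
  \begin{equation}
    \label{eq:exit}
    r(z)\le2n\,r_k(v_{k+1})\qquad\text{for all }z\notin S_k\,.
  \end{equation}
  Every vertex of $G_{k,y}$ is reachable from $s$ in $G_{k,y}$, by the definition of
  a candidate.  Let $r'(v)$ be the probability that $s$ reaches $v$ in $G_{k,y}$.  Let
  $2\le j\le k$, and let $z$ come after $v_j$ in the order.  Then $z\notin S_{j-1}$, so
  the induction hypothesis gives
  \begin{equation}
    \label{eq:mono}
    r'(z)\le r(z)\le2n\,r_{j-1}(v_j)\le2n\,r'(v_j)\,,
  \end{equation}
  where the last step holds because $G_{j-1,v_j}$ is a subnetwork of $G_{k,y}$.  For
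  $j=1$ we simply have $r'(z)\le1=r'(v_1)$.  So the order is $2n$-monotone in
  $G_{k,y}$, and the estimates are correct.  It follows that
  $r_k(y)\le2\,r_k(v_{k+1})$ for every candidate $y$.  An open path from $s$ to a
  vertex $z\notin S_k$ leaves $S_k$ for the first time at some candidate $y$, and up
  to that point it lies in $G_{k,y}$.  Hence $r(z)\le\sum_yr_k(y)$, which
  proves~\eqref{eq:exit}.

  The argument of~\eqref{eq:mono}, with $r$ in place of $r'$, shows that the final
  order $v_1,\dots,v_n$ is $2n$-monotone in $G$.  However, $t$ need not be last.  So we
  add a new vertex $t^*$ and a single edge from $t$ to $t^*$ with probability
  $p^*:=\prod_{e\in E}p_e$.  This leaves $r(v)$ unchanged for $v\in V$, and
  $r(t^*)=p^*R\le p^*\le r(v)$.  Hence the order $v_1,\dots,v_n,t^*$ is $2n$-monotone
  in the new network.  We apply Lemma~\ref{lem:given} once more, with target $t^*$ and
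  error $\eps$, and divide the result by $p^*$.

  In total there are at most $n^2$ calls, each on a network with at most $n+1$
  vertices and $m+1$ edges and with input length $\poly(L)$.  As $\omega$ is
  nondecreasing in $n$ and $m$, the total time is $(n/\eps)^{O(\omega)}\poly(L)$.
\end{proof}

\subsection{Edge Probabilities Bounded Away from Zero}
\label{sec:dense}
When $p_e\ge p_0$ for all $e$, a set of logarithmically many edges almost surely
contains an open one.  In the undirected case this lets us shrink the network.  In
the directed case it lets us shrink the list of context functions.

\begin{proof}[Proof of Theorem~\ref{thm:dense} for undirected networks]
  Choose an integer $k=O(\log(n/\eps))$ with $(1-p_0)^k\le\eps/(8n^5)$.  Begin with the
  single part $V$.  As long as the subgraph induced by some part has a cut with fewer
  than $k$ edges, split the part along that cut.  This takes polynomial time.  There
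  are fewer than $n$ splits, so fewer than $kn$ edges join different parts at the end.

  Consider a final part with at least two vertices, and let $c\ge k$ be the size of a
  minimum cut of the subgraph that it induces.  By the cut-counting theorem of Karger
  and Stein~\cite{KS96}, for every integer $j\ge1$ this subgraph has at most $n^{2j}$
  cuts of size at most $jc$.  So it has at most $n^{2j+2}\le n^{4j}$ cuts of size in
  $[jc,(j+1)c)$.  The probability that its open edges fail to connect it is therefore
  at most
  \[
    \sum_{j\ge1}n^{4j}(1-p_0)^{jk}\le\sum_{j\ge1}\Bigl(\frac{\eps}{8n}\Bigr)^j
    \le\frac{\eps}{4n}\,.
  \]
  Thus all parts are internally connected with probability at least $1-\eps/4$, and
  this event is independent of the edges between parts.

  Contract every part, and let $R'$ be the reliability of the resulting network.  Then
  $(1-\eps/4)R'\le R\le R'$, so an $(\eps/2)$-approximation of $R'$ is an
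  $\eps$-approximation of $R$.  Theorem~\ref{thm:main} computes one in time
  $(n/\eps)^{O(\sqrt{kn})}\poly(L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense} for directed networks]
  We run the algorithm of Section~\ref{sec:order}, but use a different layered
  partition in each call to Lemma~\ref{lem:given}.  The groups have
  $\alpha:=\lceil n^{1/3}\rceil$ vertices, and each row has a single outer block.  The
  one exception is the edge from $t$ to $t^*$, which forms an outer block by itself.
  So $T=O(n^{2/3})$.  Lemma~\ref{lem:coreset} handles this one-edge block and the inner
  blocks, since they have $D(B)=O(\alpha^2)$.  It remains to construct an
  $\eta$-coreset of any other outer block $B$, where $1/\eta=\poly(n/\eps)$.

  No vertex is both a tail and a head in $B$.  Hence every anchor requires at most two
  edges to be open and has probability at least $p_0^2$.  It follows that
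  $\price(h)\ge p_0^2$ unless $h$ is identically zero.  So for context functions it is
  enough to achieve \emph{additive} error $\eta p_0^2$.  Let $\eta'$ be the largest
  reciprocal of an integer with $\eta'\le\eta p_0^2/2$.  Choose an integer
  $k=O(\log(n/\eps))$ with $\alpha(\alpha+1)(1-p_0)^k\le\eta'$.

  Let $h$ be the context function of $(a,c,K)$, and let $Z:=\tails(B)\cup\{\tau\}$,
  where $\tau$ stands for $c$.  Let $I\subseteq Z$ consist of the elements that $a$
  reaches in $(V,K)$.  For $v\in\tails(B)$ and $z\in Z$, let $B_{v,z}$ be the set of
  edges $(v,w)\in B$ such that $w$ reaches $z$ in $(V,K)$.  Form a digraph on $Z$ that
  has the arc $(v,z)$ exactly when $x$ meets $B_{v,z}$.  Then $h(x)=1$ if and only if
  $\tau$ is reachable from $I$ in this digraph.

  We define two simpler functions by treating differently the pairs $(v,z)$ with
  $|B_{v,z}|>k$.  For $h^-$, we replace each such set $B_{v,z}$ by $k$ of its elements.
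  For $h^+$, we make each such arc $(v,z)$ always present.  Then $h^-\le h\le h^+$.
  Moreover, $h^-(x)=h^+(x)$ unless $x$ misses one of the chosen $k$-element sets, so
  $\mu_B(h^+)-\mu_B(h^-)\le\eta'$.

  Both $h^-$ and $h^+$ are specified by the set $I$ and, for each pair $(v,z)$, either
  a set of at most $k$ edges or the instruction that the arc is always present.  Let
  $\cH$ list all functions specified in this way, together with the anchors.  Then
  $|\cH|=2^{O(\alpha^2k\log n)}$.  Each function in $\cH$ depends on $O(\alpha^2k)$
  edges, so its conditional expectations can be computed in time
  $2^{O(\alpha^2k)}\poly(L)$.  Apply Lemma~\ref{lem:mr} to $\cH$ with parameter
  $\eta'$.  The resulting distribution $C$ has size $\poly(n/\eps)$ and
  satisfies~\eqref{eq:coreset} for the anchors.  Since prices are at most $1$,
  \[
    C(h)\le C(h^+)\le\mu_B(h^+)+\eta'\le\mu_B(h)+2\eta'\,,
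  \]
  and likewise $C(h)\ge C(h^-)\ge\mu_B(h)-2\eta'$.  So $C$ is an $\eta$-coreset.

  Building the coresets takes time $2^{O(\alpha^2k\log n)}\poly(L,1/\eps)$, and their
  product has $(n/\eps)^{O(T)}$ points.  Both are within
  $\exp(O(n^{2/3}\log^2(n/\eps)))\poly(L)$.
\end{proof}

\section{A Lower Bound}
\label{sec:lower}
If the price in~\eqref{eq:coreset} could be replaced by $\mu_B(h)$, then any
partition into blocks with few endpoints would work, and no order would be needed.
The following theorem rules this out.

\begin{theorem}
  \label{thm:lb}
  For every $b\ge1$, there is a network with $2b+2$ vertices and a block $B$ of $b$
  edges with the following property.  Every distribution $C$ with
  $C(h)\in[1\pm1/2]\,\mu_B(h)$ for all context functions $h$ has size at least
  $(3/2)^b/3$.
\end{theorem}
\begin{proof}
  Take the complete graph on $2b+2$ vertices with all $p_e=1/2$, and let $B$ be a
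  matching that covers all vertices except $s$ and $t$.  For $S\subseteq B$, let $K$
  consist of $|S|+1$ edges outside $B$ that, together with $S$, form a path from $s$ to
  $t$.  The context function of $(s,t,K)$ is $h_S(x)=\mathbf 1[S\subseteq x]$, and
  $\mu_B(h_S)=2^{-|S|}$.  Every configuration $x$ has mass
  $C(\{x\})\le C(h_x)\le\frac32\,2^{-|x|}$.  So if $C$ has size $N$, then
  \[
    \frac12\Bigl(\frac32\Bigr)^b=\frac12\sum_{S\subseteq B}2^{-|S|}
    \le\sum_{S\subseteq B}C(h_S)=\sum_{x\subseteq B}C(\{x\})\,2^{|x|}\le\frac32N\,.
    \qedhere
  \]
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:round}}
\label{app:round}
\begin{proof}
  For a value $y$ of $Y_j$, let $Z_{j,h}(y):=(g_h(y)-\EE\,g_h(Y_j))/M_h$, and let
  $Z_{j,h}(y):=0$ if $M_h=0$.  Then $|Z_{j,h}(y)|\le1$ and $\EE\,Z_{j,h}(Y_j)=0$.  Once
  $y_1,\dots,y_k$ are chosen, define
  \[
    \Phi_k:=\sum_{h\in\cH}\ \sum_{\theta\in\{-1,1\}}\ \prod_{j=1}^k
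    \bigl(1+\theta\delta Z_{j,h}(y_j)\bigr)\,.
  \]
  We have $\Phi_0=2|\cH|$.  If $y_1,\dots,y_{k-1}$ are fixed and $y_k$ is drawn from the
  distribution of $Y_k$, then the expectation of $\Phi_k$ is $\Phi_{k-1}$.  So one of
  the at most two values of $Y_k$ gives $\Phi_k\le\Phi_{k-1}$, and we choose it.  The
  numbers involved are rational and have length polynomial in the size of the input, so
  this takes polynomial time.

  All terms of $\Phi_N$ are positive, and hence each is at most $2|\cH|$.  Taking
  logarithms and using $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$, we get, for all $h$ and
  $\theta$,
  \[
    \theta\delta\sum_{j=1}^NZ_{j,h}(y_j)-\delta^2N\le\ln(2|\cH|)\le\delta^2N\,.
  \]
  Therefore $\bigl|\sum_jZ_{j,h}(y_j)\bigr|\le2\delta N$, and multiplying by $M_h/N$
  gives the lemma.
\end{proof}

\end{document}
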